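\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\gM}{{\mathfrak M}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title[$p$-adic limits of traces of singular moduli]{An elementary approach to $p$-adic limits of traces of singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guerzhoy proved that, under iteration of $U_p^2$ and up to sign, Zagier's generating functions for traces of singular moduli converge $p$-adically to classical modular forms of weight $3/2$ and level $4p$. His proof rests on the classicality theorem for overconvergent forms of half-integral weight. We give a short proof of the full statement, for every odd prime $p$, which uses no theory of $p$-adic or mod $p$ modular forms. We write the limit as a convergent sum of weakly holomorphic forms whose coefficients vanish on certain residue classes. This vanishing forces the sum to converge at every cusp, and symmetric functions then reduce its modularity to a statement about polynomials in $j$.
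\end{abstract}

\maketitle

\section{Introduction} \label{sec_intro}

The letter $p$ always stands for an odd prime, $D$ for a positive integer congruent to $0$ or $1$ modulo $4$, and $d$ for a non-negative integer congruent to $0$ or $3$ modulo $4$. We write $q=e^{2\pi i z}$ with $\Im(z)>0$.

Let $B(D,d)$ be Zagier's twisted traces of singular moduli, normalized as in \eqref{eq_gD} below, and put $B(d)=B(1,d)$. Let $H(d)$ be the Hurwitz--Kronecker class number.

An example shows what kind of relation between these numbers is at stake. Let $E$ be the elliptic curve $X_0(11)$, and let $E^{-d}$ be its twist by a fundamental discriminant $-d$ with $\leg{-d}{11}=-1$. By a theorem of Mazur \cite{Mazur}, $L(E^{-d},1)$ can vanish only when $5$ divides $H(d)$. Guerzhoy found a counterpart at the prime $11$.

\begin{thm}[{\cite[Theorem 1]{Gue}}] \label{thm_11}
Let $-d$ be a fundamental discriminant with $\leg{-d}{11}=-1$. Then
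\[
L(E^{-d},1)=0 \quad \Longleftrightarrow \quad H(d)=-\frac{5}{24}\lim_{n\to\infty}B(11^{2n}d) \ \text{ in } \Q_{11}.
\]
When these conditions hold, $H(d)\equiv 6B(d) \pmod{11}$.
\end{thm}

This is a consequence of the main theorem of \cite{Gue}, stated below as Theorem \ref{thm_main}. The purpose of this note is to give a simpler proof of that theorem.

Two lines of earlier work lead to it. Ahlgren and Ono \cite{AO} showed that $p$ divides $B(p^2d)$ when $\leg{-d}{p}=1$, and this was extended to powers of $p$ by Edixhoven \cite{Edixhoven}, Jenkins \cite{Jenkins}, Guerzhoy \cite{Gue07} and Ahlgren \cite{Ahlgren}. For non-split primes $p\le 7$, results of Bruinier and Ono \cite{BO} relate the traces to class numbers. Theorem \ref{thm_main} accounts for both phenomena in terms of generating functions.

A Laurent series $\sum a(m)q^m$ satisfies the \emph{plus condition} if $a(m)=0$ for $m\equiv 1,2 \pmod 4$. Zagier \cite{Zagier_traces} showed that a weakly holomorphic form of weight $3/2$ on $\Gamma_0(4)$ which satisfies this condition is determined by its terms with negative exponent, and that for each $D$ there is such a form
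\begin{equation} \label{eq_gD}
g_D=q^{-D}+\sum_{d\ge 0}B(D,d)q^d \in \Z((q)).
\end{equation}
Its constant term $B(D,0)$ is $-2$ if $D$ is a square and $0$ if not \cite[Theorem 4]{Zagier_traces}.

For $\epsilon=\pm1$, let $\gM^\epsilon$ be the set of Laurent series which satisfy the plus condition and have $a(m)=0$ whenever $\leg{-m}{p}=-\epsilon$. Put $S^\epsilon=S_{3/2}(\Gamma_0(4p))\cap\gM^\epsilon$. Let $S_p^\epsilon$ be the intersection of $\gM^\epsilon$ with the $\Q_p$-span of the forms in $S_{3/2}(\Gamma_0(4p))$ with rational coefficients. On $f=\sum a(m)q^m$ we use the operators
\[
f|U=\sum a(pm)q^m, \qquad f|R=\sum \leg{-m}{p}a(m)q^m+p\sum a(m)q^{p^2m}.
\]
Finally, let
\[
\cH=-\frac1{12}+\sum_{d>0}H(d)q^d, \qquad \tilde{\cH}=\cH-\cH|R=\frac{p-1}{12}+O(q).
\]
Limits of series are taken in the norm $\lVert f\rVert=\sup_m|a(m)|_p$.

\begin{thm}[{\cite[Theorem 2]{Gue}}] \label{thm_main}
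Write $D=p^{2t}D_0$ with $p^2\nmid D_0$, and put $\epsilon=-\leg{D_0}{p}$. Then
\[
\tilde g_D=\lim_{n\to\infty}(-1)^{n\epsilon(\epsilon+1)/2}g_D|U^{2n}
\]
exists, and the following hold.
\begin{itemize}
\item[\normalfont(i)] For $\epsilon=0$, we have $\tilde g_D=0$.
\item[\normalfont(ii)] For $\epsilon\ne0$ and $D$ not a square, we have $\tilde g_D\in S_p^\epsilon$.
\item[\normalfont(iii)] For $D$ a square (so that $\epsilon=-1$), we have $\tilde g_D+\frac{24}{p-1}\tilde{\cH}\in S_p^-$.
\end{itemize}
\end{thm}

The existence of the limit is a computation with Hecke operators. The difficulty is to show that the limit is a classical modular form. In \cite{Gue} this is done by applying the ordinary projector in a Banach space of overconvergent forms of half-integral weight, and then invoking Ramsey's classicality theorem \cite{Ramsey}. That argument also draws on Kohnen's newform theory and on the classification of Eisenstein series in the plus space. Overconvergent forms likewise underlie Wang's recent study \cite{Wang} of the iterates of $U$ on general weakly holomorphic forms. For some other $p$-adic limits, of integral weight, a direct treatment was given by Ahlgren and Samart \cite{AS}.

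Our proof of Theorem \ref{thm_main} needs only Zagier's forms, the Hecke operators at $p$, and textbook properties of $j$, $\eta$ and $\theta$. It has three steps. First, $\tilde g_D$ is a limit of weakly holomorphic forms of level $4p$ which themselves lie in $\gM^\epsilon$ (Proposition \ref{prop_series}). Second, the expansion of such a form at any cusp is a fixed linear combination of rescaled translates of its expansion at infinity, so the approximating forms converge at all cusps (Proposition \ref{prop_cusps}). Third, convergence at all cusps lets us pass to the limit in two polynomials over $\C[j]$ which certify modularity (Proposition \ref{prop_closed}).

Each step has antecedents. The first is a rearrangement of the Hecke identities in \cite{Jenkins,Gue07,Ahlgren}. That conditions like $\gM^\epsilon$ make infinity control the other cusps is known from the theory of Atkin--Lehner operators and the Weil representation; see Kohnen \cite{Kohnen}, Bruinier and Bundschuh \cite{BB}, and Zhang \cite{Zhang}. We obtain it instead by moving a sieved series to another cusp, a device used for instance by Radu \cite{Radu}. The polynomials in the third step come from the classical proof that $j(z)$ and $j(Nz)$ generate the function field of $X_0(N)$ (see \cite[\S11]{Cox}). What we add is the observation that these elementary facts make the relevant space $p$-adically closed, and that this replaces the classicality theorem. The separate result \cite[Theorem 3]{Gue}, on the rate of convergence for $p\le 13$, is not considered here.

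Section \ref{sec_ZE} treats the operator $R$ and the series $\tilde{\cH}$. Section \ref{sec_proofs} contains the three steps and the proofs of both theorems.

\section{The operator $R$ and the Eisenstein series $\tilde{\cH}$} \label{sec_ZE}

Recall that
\begin{equation} \label{eq_theta}
\theta(z)=\sum_{n\in\Z}q^{n^2}=\frac{\eta(2z)^5}{\eta(z)^2\eta(4z)^2}, \qquad \eta(z)=q^{1/24}\prod_{n\ge1}(1-q^n),
\end{equation}
so that $\theta$ has no zeros in the upper half-plane. We say that a function $f$ \emph{transforms on} $\Gamma_0(4N)$ if $f/\theta^3$ is invariant under this group. For $\epsilon=\pm1$, let $\cW^\epsilon$ be the space of holomorphic functions on the upper half-plane which transform on $\Gamma_0(4p)$ and whose Fourier expansion is a Laurent series in $\gM^\epsilon$. Nothing is required at the other cusps. We identify functions with their expansions.

The Hecke operator of weight $3/2$ and level $4$ is
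\[
T_{p^2}=U^2+R,
\]
and that of level $4p$ is $U^2$ \cite[Theorem 1.7]{Shimura}. Taking the difference, we see that
\begin{equation} \label{eq_R_level}
\text{if $f$ transforms on $\Gamma_0(4)$, then $f|R$ transforms on $\Gamma_0(4p)$.}
\end{equation}
Both Hecke operators are finite sums of slash operators, so \eqref{eq_R_level} also holds for smooth $f$. In that case $f|R$ is obtained by multiplying the $m$-th Fourier mode of $f$ by $\leg{-m}{p}$ and adding $pf(p^2z)$. Moreover,
\begin{equation} \label{eq_R_support}
\text{if $f$ satisfies the plus condition, then $f+\epsilon f|R\in\gM^\epsilon$.}
\end{equation}
Indeed, $R$ preserves the plus condition because $p^2\equiv1\pmod 4$, and it multiplies the coefficient of $q^m$ by $-\epsilon$ when $\leg{-m}{p}=-\epsilon$.

The modularity of $\tilde{\cH}$ is known (see \cite{AK} and \cite[\S12]{Gross}). We include a proof, which is a shortened variant of the one in \cite{Gue}.

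\begin{prop} \label{prop_H}
The series $\tilde{\cH}$ belongs to $\cW^-$.
\end{prop}

\begin{proof}
Let $y=\Im(z)$, and put
\[
\cN(z)=\frac{1}{16\pi\sqrt y}\sum_{n\in\Z}\beta(4\pi n^2y)q^{-n^2}, \qquad \beta(s)=\int_1^\infty u^{-3/2}e^{-su}\,du.
\]
Zagier \cite{Zagier_eis} proved that $\cF=\cH+\cN$ transforms on $\Gamma_0(4)$. Twisting $\cN$ by $\leg{-m}{p}$ leaves exactly the terms with $p\nmid n$, while $p\cN(p^2z)$ is the sum of the terms with $p\mid n$. Hence $\cN|R=\cN$, and the holomorphic function $\tilde{\cH}$ equals $\cF-\cF|R$. Now apply \eqref{eq_R_level} to $\cF$ and \eqref{eq_R_support} to $\cH$.
\end{proof}

\section{Proofs of the Theorems} \label{sec_proofs}

We begin by writing the limit as an explicit series.

\begin{prop} \label{prop_series}
In the notation of Theorem \ref{thm_main}, put $\sigma=-\epsilon$ and $h_k=g_{p^{2k}D_0}$ for $k\ge0$. The limit $\tilde g_D$ exists. It is zero if $\epsilon=0$, and otherwise
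\begin{equation} \label{eq_series}
\tilde g_D=\sigma^t\sum_{k=0}^\infty(\sigma p)^k\,(h_k+\epsilon h_k|R).
\end{equation}
\end{prop}

\begin{proof}
Set $h_{-1}=\sigma h_0$. Comparing the terms with negative exponent gives $h_k|T_{p^2}=h_{k-1}+ph_{k+1}$ for all $k\ge0$. We may therefore define
\[
\Delta_k=h_k|U^2-h_{k-1}=ph_{k+1}-h_k|R \in\Z((q)).
\]
Since $(f|R)|U^2=pf$ for every series $f$, we have $\Delta_k|U^2=p(h_{k+1}|U^2-h_k)=p\Delta_{k+1}$. Thus
\begin{equation} \label{eq_step}
h_k|U^{2n+2}-h_{k-1}|U^{2n}=p^n\Delta_{k+n} \qquad (k,n\ge0).
\end{equation}
Applying this with $k=t,t-1,\dots,1$, we obtain
\begin{equation} \label{eq_reduce}
g_D|U^{2n}\equiv h_0|U^{2(n-t)} \pmod{p^{n-t}} \qquad (n\ge t).
\end{equation}
For $k=0$, identity \eqref{eq_step} reads
\[
h_0|U^{2n+2}=\sigma h_0|U^{2n}+p^{n+1}h_{n+1}-p^nh_n|R.
\]
If $\sigma=0$, this tends to zero, and so does $g_D|U^{2n}$ by \eqref{eq_reduce}. If $\sigma=\pm1$, it gives by induction on $n$
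\begin{equation} \label{eq_finite}
\sigma^nh_0|U^{2n}=(\sigma p)^nh_n+\sum_{k=0}^{n-1}(\sigma p)^k(h_k+\epsilon h_k|R).
\end{equation}
In this case $(-1)^{n\epsilon(\epsilon+1)/2}=\sigma^n$, so \eqref{eq_series} follows from \eqref{eq_reduce} and \eqref{eq_finite}.
\end{proof}

From now on $\epsilon=\pm1$. By \eqref{eq_R_level} and \eqref{eq_R_support}, every term of \eqref{eq_series} lies in $\cW^\epsilon$. To see that the sum does too, we look at the other cusps.

For $\gamma\in SL_2(\Q)$ with bottom row $(c,c')$, write $f|\gamma=(cz+c')^{-3/2}f(\gamma z)$, using the principal branch. Then $(f|\gamma)|\gamma'$ and $f|\gamma\gamma'$ differ by a constant factor independent of $f$. The same is true of $f|\delta$ and $f$ when $f\in\cW^\epsilon$ and $\delta\in\Gamma_0(4p)$.

\begin{prop} \label{prop_cusps}
For each $\gamma\in SL_2(\Z)$ there are finitely many $\kappa_\nu\in\C$, $u_\nu\in\Q_{>0}$ and $v_\nu\in\Q$ such that
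\[
f|\gamma=\sum_\nu\kappa_\nu f(u_\nu z+v_\nu) \qquad\text{for all } f\in\cW^\epsilon.
\]
In particular, every $f\in\cW^\epsilon$ is meromorphic at the cusps, and $\cW^\epsilon\cap q\C[[q]]=S^\epsilon$.
\end{prop}

\begin{proof}
Fix $m_0$ with $\leg{-m_0}{p}=-\epsilon$. Every $f\in\cW^\epsilon$ satisfies
\begin{align}
f(z)&=\frac{1+i}{2}f\Bigl(z+\frac14\Bigr)+\frac{1-i}{2}f\Bigl(z-\frac14\Bigr), \label{eq_at_2}\\
f(z)&=-\sum_{b=1}^{p-1}e^{-2\pi i m_0b/p}f\Bigl(z+\frac bp\Bigr), \label{eq_at_p}
\end{align}
because $q^m$ satisfies \eqref{eq_at_2} for $m\equiv0,3\pmod4$, and \eqref{eq_at_p} for $m\not\equiv m_0\pmod p$.

Let $x=\gamma\infty$. If $x=\infty$, then $\gamma\in\Gamma_0(4p)$ and we are done. Otherwise, apply \eqref{eq_at_2} if $4$ does not divide the denominator of $x$, and then apply \eqref{eq_at_p} to each term if $p$ does not divide it. This writes $f$ as a linear combination, independent of $f$, of translates $f(z+r)$ such that each rational number $x+r$ has denominator divisible by $4p$. For such $r$ there is $\delta\in\Gamma_0(4p)$ with $\delta\infty=x+r$, and therefore
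\[
\begin{pmatrix}1&r\\0&1\end{pmatrix}\gamma=\delta\alpha
\]
with $\alpha\in SL_2(\Q)$ upper triangular. Hence $f(z+r)|\gamma$ is a fixed multiple of $f(\alpha z)$, and $\alpha z=uz+v$ with $u\in\Q_{>0}$ and $v\in\Q$.
\end{proof}

In order to treat complex and $p$-adic coefficients together, fix a field isomorphism $\C\simeq\C_p$. Then $\Q_p\subset\C$, and $|\cdot|_p$ is defined on $\C$. Let $\cL$ be the ring of those series in $\bigcup_{M\ge1}\C((q^{1/M}))$ for which $\lVert f\rVert<\infty$. The norm is submultiplicative, so the ring operations are continuous. We record three simple facts.

\begin{itemize}
\item[(a)] \emph{For $u\in\Q_{>0}$ and $v\in\Q$, the substitution $z\mapsto uz+v$ is an isometric ring automorphism of $\cL$.} Indeed, it rescales the exponents and multiplies the coefficients by roots of unity.

\item[(b)] \emph{For $\gamma\in SL_2(\Z)$, the series $\theta^3|\gamma$ is a unit of $\cL$.} By \eqref{eq_theta} and the transformation law of $\eta$, it is a non-zero constant times a product of factors $\eta(uz+v)^{\pm1}$, and $\eta^{\pm1}$ has integer coefficients.

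\item[(c)] \emph{The subring $\C[j]$ is closed in $\cL$.} Since $j\in q^{-1}+\Z[[q]]$, this ring has a basis $j_m\in q^{-m}+q\Z[[q]]$, $m\ge0$. Hence every $\phi=\sum a(m)q^m\in\C[j]$ equals $\sum_{m\ge0}a(-m)j_m$, and $\lVert\phi\rVert=\max_{m\le0}|a(m)|_p$. Suppose that $\phi_n\in\C[j]$ converge to $\psi\in\cL$. Then $\psi\in\C((q))$, and after subtracting an element of $\C[j]$ we may assume that $\psi\in q\C[[q]]$. Now $\lVert\phi_n\rVert\le\lVert\phi_n-\psi\rVert\to0$, so $\psi=0$.
\end{itemize}

\begin{prop} \label{prop_closed} \mbox{}
\begin{itemize}
\item[\normalfont(i)] The space $\cW^\epsilon\cap\cL$ is closed in $\cL$.
\item[\normalfont(ii)] We have $\cW^\epsilon\cap q\Q_p[[q]]\subseteq S_p^\epsilon$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\gamma_1=1,\gamma_2,\dots,\gamma_s$ represent $\Gamma_0(4p)\backslash SL_2(\Z)$. Put $J(z)=j(4pz)$ and $J_k=J\circ\gamma_k$. If $c_k$ is the lower left entry of $\gamma_k$, then $J_k=j(uz+v)$ with $u=\gcd(c_k,4p)^2/(4p)$ and some $v\in\Q$. Thus $J_k\in\cL$, and comparing leading exponents shows that $J_k\ne J$ for $k\ne1$. For $f\in\cW^\epsilon$, put
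\[
\phi_k=(f/\theta^3)\circ\gamma_k=\frac{f|\gamma_k}{\theta^3|\gamma_k},
\]
and form the polynomials
\[
\Phi(X)=\prod_k(X-J_k),\qquad P_f(X)=\prod_k(X-\phi_k),\qquad Q_f(X)=\sum_k\phi_k\prod_{l\ne k}(X-J_l).
\]
Their coefficients are $SL_2(\Z)$-invariant, holomorphic on the upper half-plane, and meromorphic at infinity by Proposition \ref{prop_cusps}. So they lie in $\C[j]$. We have $\Phi'(J)\neq0$ and
\begin{equation} \label{eq_PQ}
P_f(f/\theta^3)=0, \qquad \Phi'(J)\,f/\theta^3=Q_f(J).
\end{equation}
This proves the ``only if'' part of the following criterion.
\begin{itemize}
\item[$(*)$] \emph{A formal series $F\in\gM^\epsilon$ belongs to $\cW^\epsilon$ if and only if $F/\theta^3$ lies in the subfield $\C(j,J)$ of $\C((q))$ and is integral over $\C[j]$.}
\end{itemize}
For the ``if'' part, note that an element of $\C(j,J)$ is the expansion of a $\Gamma_0(4p)$-invariant meromorphic function. If this function satisfies a monic equation over $\C[j]$, then it has no poles in the upper half-plane.

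To prove (i), let $f_n\in\cW^\epsilon\cap\cL$ converge to $F\in\cL$. Clearly $F\in\gM^\epsilon$. By Proposition \ref{prop_cusps}, (a) and (b), the sequence $(f_n|\gamma_k)/(\theta^3|\gamma_k)$ converges in $\cL$ for every $k$. Hence $P_{f_n}$ and $Q_{f_n}$ converge coefficientwise to polynomials $P,Q\in\cL[X]$, with $P$ monic of degree $s$. By (c), both lie in $\C[j][X]$. Passing to the limit in \eqref{eq_PQ} gives
\[
P(F/\theta^3)=0, \qquad \Phi'(J)\,F/\theta^3=Q(J),
\]
and $F\in\cW^\epsilon$ by $(*)$.

Part (ii) expresses the usual rational structure on cusp forms, which can also be read off from $(*)$. Since $j$, $J$ and $\theta$ have rational coefficients, $(*)$ shows that $S^\epsilon=\cW^\epsilon\cap q\C[[q]]$ is stable under the action of $\operatorname{Aut}(\C)$ on coefficients. The reduced echelon basis of this finite-dimensional space is unique, so it has rational coefficients. The coordinates of $F\in S^\epsilon$ in this basis are among the Fourier coefficients of $F$, and (ii) follows.
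\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Proposition \ref{prop_series} gives the existence of the limit and part (i). Let $\epsilon\ne0$. For $n>t$ we have $p^{2n}\nmid D$, so $g_D|U^{2n}\in B(D,0)+q\Z[[q]]$. Hence $\tilde g_D\in\Z_p[[q]]\subset\cL$. The partial sums of \eqref{eq_series} lie in $\cW^\epsilon\cap\cL$, so $\tilde g_D\in\cW^\epsilon$ by Proposition \ref{prop_closed}(i).

If $D$ is not a square, the constant term of $\tilde g_D$ is zero. If $D$ is a square, then $\epsilon=-1$ and the constant term is $-2$. In that case $\tilde g_D+\frac{24}{p-1}\tilde{\cH}$ has constant term zero, and it lies in $\cW^-$ by Proposition \ref{prop_H}. Parts (ii) and (iii) now follow from Proposition \ref{prop_closed}(ii).
\end{proof}

The deduction of Theorem \ref{thm_11} follows \cite{Gue}, and we give it for completeness.

\begin{proof}[Proof of Theorem \ref{thm_11}]
Let $p=11$. We use two known facts (see \cite{Kohnen,Waldspurger}, and \cite{AK,Gross} for this example). The space $S^-$ is spanned by a single form $G=\sum c(d)q^d=q^3-q^4-\cdots$ with rational coefficients. For fundamental $-d$ with $\leg{-d}{11}=-1$, the value $L(E^{-d},1)$ vanishes exactly when $c(d)=0$.

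By Theorem \ref{thm_main}(iii), $\tilde g_1+\frac{12}{5}\tilde{\cH}=\lambda G$ for some $\lambda\in\Q_{11}$. For $d$ as above, comparing the coefficients of $q^d$ gives
\[
\lim_{n\to\infty}B(11^{2n}d)+\frac{24}{5}H(d)=\lambda c(d),
\]
while \eqref{eq_finite} gives $B(11^{2n}d)\equiv2B(d)\pmod{11}$ for $n\ge1$. Take $d=3$, where $B(3)=248$ and $H(3)=1/3$. We find that $\lambda\equiv496+8/5\equiv7\pmod{11}$. Thus $\lambda\ne0$, which proves the equivalence. When $c(d)=0$, we obtain $H(d)\equiv-\frac{5}{12}B(d)\equiv6B(d)\pmod{11}$.
\end{proof}

\end{document}
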